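# Polarizations of scale invariant integrable systems of rank two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study algebraic integrable systems over $\mathbb C^2$ which are homogeneous for a weighted scaling. These are the scale invariant Seiberg–Witten geometries of rank two. Their fibres are abelian surfaces with a polarization of some type $(1,t)$. We prove that a non-isotrivial system of type $(1,t)$ exists if and only if $t\le 12$ or $t=14$, $15$, $18$, $20$, $24$, $30$. The bound comes from a paramodular cusp form of weight $4$ whose divisor consists of Humbert surfaces. The examples are built from hyperbolic cone spheres, and some of them are not isogenous to any family of Jacobians.

## Introduction

The subject of this paper is the polarization of a family of abelian surfaces which forms a scale invariant integrable system. Such systems describe the Coulomb branches of $N=2$ superconformal field theories (see [DW], [F]), and the polarization is the Dirac pairing (see [AMR]). In rank one their classification is Kodaira's list of singular fibres. In rank two it is open.

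The searches in [ACSW] and [AM] use curves of genus two, and hence concern principal polarizations. Restrictions on the scaling dimensions and on the singular locus were found in [ALM], [CC] and [CDMM]. To our knowledge it was not known whether the type $(1,t)$ is bounded.

Some hypothesis is needed, since a product of two systems of rank one admits polarizations of every type. Such a product is isotrivial. In the non-isotrivial case we obtain a complete answer. Following the physics literature we call the systems *geometries* (see Definition 1.1).

**Theorem 0.1.**

1. *A non-isotrivial geometry of type $(1,t)$ exists if and only if*
$$t=1,\ 2,\ \dots,\ 12,\ 14,\ 15,\ 18,\ 20,\ 24,\ 30. \tag{0.1}$$
2. *If $t>12$, then its scaling dimensions are $(2,4)$, $(2,6)$ or $(4,6)$.*

Adding $16$ and $36$ to (0.1) gives Gritsenko's twenty exceptional polarizations, outside which he constructed paramodular cusp forms of weight $3$ (see [G]). Our proof does not use that list.

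In section 1 we pull back a Borcherds product of weight $4$ to the base and multiply it by the cubic form of the system. The result is a polynomial of very small degree, and for $t\ge 13$ only a few configurations survive (Theorem 1.6). The use of automorphic products to restrict families goes back to [BKPS].

In section 2 we show that the monodromy of these configurations solves equations of Markov type. A descent gives the upper bound (Theorem 2.1).

In section 3 we construct a geometry for every value in (0.1) (Theorem 3.1).

## § 1. A cusp form of weight 4 and the scaling dimensions

We write $e(x)=\exp(2\pi ix)$. Let $\Delta_1,\Delta_2$ be positive rational numbers, the *scaling dimensions*, and put $\mathcal E=\Delta_1u\partial_u+\Delta_2v\partial_v$. Let $D\subset\mathbb C^2$ be a finite union of closures of orbits of $\mathcal E$, and $U=\mathbb C^2\setminus D$.

**Definition 1.1.** A *geometry* is a polarized integral variation of Hodge structure $(H,\langle\,,\rangle,\mathcal F)$ of rank $4$ and type $(1,0)+(0,1)$ on $U$, with a holomorphic section $\sigma$ of $H\otimes\mathcal O_U$, such that:

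- (a) the map $\xi\mapsto\nabla_\xi\sigma$ is an isomorphism $T_U\to\mathcal F$;
- (b) $\nabla_{\mathcal E}\sigma=\sigma$;
- (c) at a general point of each curve in $D$ this map extends to an isomorphism $T_{\mathbb C^2}\to\overline{\mathcal F}$.

Here $\overline{\mathcal F}$ is the extension of $\mathcal F$ inside the Deligne extension whose residues have eigenvalues in $(-1,0]$. The geometry has *type* $(1,t)$ if a multiple of $\langle\,,\rangle$ has elementary divisors $1,t$. It is *isotrivial* if its period map is constant.

The section $\sigma$ is the class of the Seiberg–Witten differential. The bundle $\overline{\mathcal F}$ is the Hodge bundle of the Néron model, so (c) asks that the symplectic form remain non-degenerate in codimension one. The monodromy lies in the paramodular group $\Gamma_t=Sp(H)$. We remove from $D$ all curves with trivial local monodromy.

We use two standard estimates (see [Sch], [Z]). Let $w=0$ be a local equation of a curve, $T$ the local monodromy, and $N$ the logarithm of its unipotent part. Then $\overline{\mathcal F}$ has a frame, orthogonal up to bounded factors, with Hodge norms
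$$\asymp |w|^{-\alpha_j}\bigl|\log|w|\bigr|^{\varepsilon_j/2},\qquad 0\le\alpha_j<1,\quad \varepsilon_j\in\{0,1\}. \tag{1.1}$$
The $e(\pm\alpha_j)$ are the eigenvalues of $T$, and $\varepsilon_1+\varepsilon_2=\operatorname{rk}N$. For sections $\omega,\omega'$ of $\mathcal F$ the Schwarz lemma gives
$$|\langle\nabla_w\omega,\omega'\rangle|\ll\frac{\|\omega\|\,\|\omega'\|}{|w|\,\bigl|\log|w|\bigr|}. \tag{1.2}$$

The next lemma is essentially known (see [ALM], [CC]).

**Lemma 1.2.**

1. *Along a curve in $D$ the section $\sigma$ has a $T$-invariant limit $\sigma_0$, which is positive for the Hodge–Riemann form. The exponents in (1.1) are $0$ and some $\alpha\in\{0,\frac16,\frac14,\frac13,\frac12,\frac23,\frac34,\frac56\}$.*
2. *The monodromy along a circle parallel to the axis $v=0$ has the eigenvalue $e(1/\Delta_1)$. This number has degree at most $4$ over $\mathbb Q$, and at most $2$ if the axis lies in $D$. If the axis does not lie in $D$, this monodromy preserves the Hodge structure on the axis. Its eigenvalues on $\mathcal F$ are then $e(1/\Delta_1)$ and $e((1-\Delta_2)/\Delta_1)$, up to simultaneous inversion. The same holds with the axes interchanged.*

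*Proof.* By (b) and (c), $\sigma$ is a non-vanishing section of $\overline{\mathcal F}$ and $\nabla_w\sigma$ has no pole. So the residue of $\nabla$ kills $\sigma$. Hence $\sigma$ tends to a non-zero $T$-invariant vector $\sigma_0$ in the limit Hodge filtration. This filtration meets $\operatorname{im}N$ trivially, so $\sigma_0$ is non-zero in $\ker N/\operatorname{im}N$ and therefore positive. Thus $T$ is the identity on a non-degenerate real plane. On the orthogonal plane it is quasi-unipotent with integral trace. This proves (1).

On the axis, $\sigma_0$ is $u^{1/\Delta_1}$ times a flat vector. The monodromy along the axis commutes with $T$. If $T\ne1$, it acts on the rational plane $\ker(T-1)/(\ker(T-1)\cap\operatorname{im}(T-1))$, in which $\sigma_0\neq 0$. The last assertion follows from $\nabla_{\mathcal E}\nabla_v\sigma=(1-\Delta_2)\nabla_v\sigma$. ∎

The *cubic form* (see [DM]) is
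$$C(\xi,\eta,\zeta)=\langle\nabla_\xi\nabla_\eta\sigma,\nabla_\zeta\sigma\rangle .$$
It is a symmetric tensor, because $\nabla$ is flat and $\mathcal F$ is isotropic, and it is the derivative of the period map. By (b) it has weight $2$ and satisfies $C(\cdot,\mathcal E,\cdot)=0$. So the period map is constant on orbits, and
$$C=f\cdot(\Delta_1u\,dv-\Delta_2v\,du)^3,\qquad \operatorname{wt}f=2-3(\Delta_1+\Delta_2).$$
For the rest of sections 1 and 2 the geometry is non-isotrivial, so $f\ne0$.

**Lemma 1.3.** *On the universal cover of $U$, the variation $H_{\mathbb R}$ is not an orthogonal sum of two subvariations of rank $2$. In particular the period map does not land in a Humbert surface, and $H$ has no non-zero flat section over either of the lines $u=1$ and $v=1$.*

*Proof.* In such a sum write $\sigma=\sigma_1+\sigma_2$ and $\mathcal F=\mathcal F_1\oplus\mathcal F_2$. By (a), each $\sigma_i$ is non-zero and $\nabla\sigma_i$ takes values in $\mathcal F_i$. By (b), $\sigma_i$ spans $\mathcal F_i$ generically. Hence $\mathcal F$ is flat, a contradiction.

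Over a Humbert surface such a splitting exists. A flat section over one of the two lines also gives a splitting, by the theorem of the fixed part and the constancy of the period map on orbits. ∎

**Lemma 1.4.** *For $t\ge13$ there is a non-zero cusp form $\Psi$ of weight $4$ for $\Gamma_t$ whose divisor is a sum of Humbert surfaces.*

*Proof.* Every integer $\ge20$ is a sum of six positive squares (see [Gr, Ch. 6]). So $2t=a_1^2+\dots+a_8^2$ with all $a_i>0$, $a_1=1$ and $a_2=2$. Let $\vartheta_a=\vartheta(\tau,az)$, where $\vartheta$ is the odd Jacobi theta function. Since $\vartheta_1\vartheta_2$ is a cusp form ([GH, Lemma 1.2]), the product $\vartheta_{a_1}\cdots\vartheta_{a_8}$ is a Jacobi cusp form of weight $4$ and index $t$.

Its Gritsenko lift $\Psi$ is a non-zero cusp form ([G]). By [GPY, Theorem 8.2], the lift of a product of eight theta functions of integral index is a Borcherds product. ∎

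From now on let $t\ge13$. We regard $\Psi$ as a section of $(\det\mathcal F)^4$ and write
$$\Psi=\Phi\cdot(\nabla_u\sigma\wedge\nabla_v\sigma)^4,\qquad\operatorname{wt}\Phi=4(\Delta_1+\Delta_2-2).$$
By Lemma 1.3 we have $\Phi\ne0$. We call a curve in $D$ *nodal* if $\alpha=0$. Its local monodromy is then a transvection.

**Proposition 1.5.** *Along a nodal curve, $\operatorname{ord}f=-1$ and $\operatorname{ord}\Phi\ge1$. Along any other curve in $D$ we have $\operatorname{ord}f\ge-2$, $\operatorname{ord}\Phi\ge2$ and $\operatorname{ord}(f\Phi)\ge1$.*

*Proof.* The Hodge norm of a cusp form is bounded. By (1.1) this gives $\operatorname{ord}\Phi\ge4\alpha$, with strict inequality if $N\ne0$.

Up to a unit, $f=\langle\nabla_w\omega,\omega\rangle$ with $\omega=\nabla_w\sigma$. So (1.2) gives $\operatorname{ord}f\ge-1-2\alpha$, with strict inequality if $N=0$. In the nodal case the residue of $f$ is a non-zero multiple of $\langle N\omega,\omega\rangle$. This does not vanish, since $N$ kills $\sigma_0$ but not the whole limit filtration.

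These inequalities prove the claims unless $\alpha=\frac16$ or $\frac14$. In those two cases we must still show that $\operatorname{ord}\Phi\ge2$.

Put $H''=H\cap(T-1)H_{\mathbb Q}$. The orthogonal projection of $H$ to $H''_{\mathbb Q}$ lies in $(T-1)^{-1}H''$, which contains $H''$ with index $1$ or $2$. An element of $SL(H'')$ preserving this overlattice therefore extends, by the identity on $\ker(T-1)$, to an element of $\Gamma_t$. These elements include a conjugate of $\Gamma_0(2)$.

Let $m$ be the order of $\Psi$ along the locus $\mathbb H_1\times\mathbb H_1$ on which $H''$ is a Hodge substructure. The leading Taylor coefficient is a cusp form of weight $4+m$ for $\Gamma_0(2)$ in the variable belonging to $H''$. Hence $m\ge4$. The period map is holomorphic in $w^{\alpha}$, and its value at $w=0$ is fixed by $T$, so it lies in this locus. Thus $\operatorname{ord}\Phi\ge4\alpha+4\alpha>1$. ∎

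**Theorem 1.6.** *Let $t\ge13$. After possibly interchanging $u$ and $v$, every curve in $D$ other than $u=0$ is nodal, and one of the following holds.*

- (A) *$(\Delta_1,\Delta_2)=(2,4)$ or $(2,6)$. The line $u=1$ meets $D$ in four points, and the axis $u=0$ is not in $D$.*
- (B) *$(\Delta_1,\Delta_2)=(4,6)$ or $(4,10)$. The line $u=1$ meets $D$ in four points, and the axis $v=0$ is not in $D$.*
- (C) *$(\Delta_1,\Delta_2)=(8,6)$, and $D$ consists of two curves $u^3=\lambda v^4$ with $\lambda\neq0$.*
- (D) *The line $u=1$ meets $D$ in four points, and these lie on one orbit.*

*Proof.* Write $(\Delta_1,\Delta_2)=\nu(p,q)$ with coprime integers $p,q$. Since $f$ is a non-zero rational function, its weight lies in $\nu\mathbb Z$. Hence $2\in\nu\mathbb Z$ (compare [CDMM]).

By Proposition 1.5, $f\Phi$ is a non-zero polynomial of weight $\Delta_1+\Delta_2-6$. This is less than the weight of $uv$. It is also less than the weight of $u^q-\lambda v^p$, which is $\nu pq\ge\Delta_1+\Delta_2-\nu$. So we may assume
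$$f\Phi=\text{const}\cdot u^j,\qquad \Delta_2=6+(j-1)\Delta_1,\qquad j\ge0.$$

It follows that all curves in $D$ other than $u=0$ are nodal. Moreover $f=u^r/P$, where $P$ is a reduced equation of these curves and $-2\le r\le j$. Let $n$ be the number of points of $D$ on the line $u=1$. Three transvections have a common fixed vector, so $n\ge4$ by Lemma 1.3. Comparing weights gives
$$n\Delta_2=(3+r)\Delta_1+3\Delta_2-2. \tag{1.3}$$

We reduce (1.3) modulo $\Delta_1\mathbb Z$.

- If $v\nmid P$, the left side vanishes and we get $16\in\Delta_1\mathbb Z$. Lemma 1.2 then gives $8\in\Delta_1\mathbb Z$.
- If $v\mid P$, the left side is $\Delta_2$ and we get $10\in\Delta_1\mathbb Z$. Lemma 1.2 then gives $2\in\Delta_1\mathbb Z$.

Let $j=0$. Then the same conclusions hold for $\Delta_2$. As $\Delta_1+\Delta_2=6$, we may take the dimensions to be $(2,4)$. The axis $u=0$ is then not in $D$, so $r=0$ and $n=4$. This is (A).

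Let $j\ge2$. By Lemma 1.2 we have $\Delta_2\in\{8,10,12\}$, and the axis $u=0$ is not in $D$. Also $e((1-\Delta_1)/\Delta_2)$ is a Galois conjugate of $e(1/\Delta_2)$ different from $e(\pm1/\Delta_2)$. So $\Delta_1$ is an integer greater than $2$ which divides both $8$ and $\Delta_2-6$. This leaves $(4,10)$, and (1.3) gives $n=4$. This is (B).

Let $j=1$, so that $\Delta_2=6$. Put $\Delta_1=8/m$. Then (1.3) reads $8(3+r)/m=6n-16$, and its solutions with $n\ge4$ are
$$(\Delta_1,r,n)=(2,1,4),\quad(4,-1,4),\quad(8,1,8),\quad(\tfrac83,0,4),\quad(8,-2,4).$$
If $r=1$, then $\Phi$ does not vanish on $u=0$, so this axis is not in $D$. The first three solutions are (A), (B) and (C). In the last two we have $p=4$, which gives (D). ∎

## § 2. Monodromy and equations of Markov type

The aim of this section is the following result. It contains part (2) of Theorem 0.1 and the "only if" in part (1).

**Theorem 2.1.** *Let $t\ge13$. Then either we are in case* (A) *and $t\in\{14,15,20,24,30\}$, or $(\Delta_1,\Delta_2)=(4,6)$ and $t\in\{14,18,20\}$.*

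We scale $\langle\,,\rangle$ to have elementary divisors $1,t$. We fix its sign so that the monodromy around a nodal curve is
$$T_i(w)=w+\langle w,\delta_i\rangle\delta_i,\qquad\delta_i\in H_{\mathbb R}.$$
Write $\delta_i=v_i/\sqrt{m_i}$ with $v_i\in H$ primitive and $m_i\in\mathbb Q_{>0}$, and put $g_{ij}=\langle\delta_i,\delta_j\rangle$. The numbers $\langle v_j,v_i\rangle/m_i$ are integers, and hence so are the $g_{ij}^2$.

For four such transvections let $d=\det(g_{ij})$, and let $S$ be the upper unitriangular matrix with entries $g_{ij}$, $i<j$. Put $\gamma_\infty=T_1T_2T_3T_4$. If $(\gamma_\infty-1)w=\sum c_i\delta_i$, then $\langle w,\delta_i\rangle=(Sc)_i$. When the $\delta_i$ are a basis we obtain
$$\gamma_\infty=S^{-1}\,{}^tS,\qquad\det(1-\gamma_\infty)=d,\qquad\langle w,\gamma_\infty w\rangle={}^tc\,Sc. \tag{2.1}$$

**Lemma 2.2.** *Let $\delta_1,\dots,\delta_4$ be linearly independent.*

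1. *If all $m_i$ are equal, then $t^2\mid d$.*
2. *Let $d=1$ and $t'=t$, or $d=4$ and $t'=t/(t,2)$. Let $\ell^a$ be a prime power dividing $t'$. Then there are distinct $i,j,k$ such that the $\ell$-adic valuations of $m_j$ and $m_k$ each differ from that of $m_i$ by at least $a$. In particular $\ell^a$ divides $g_{ij}^2$ and $g_{ik}^2$.*

*Proof.* In a basis of $H$, let $\Omega$ be the matrix of the form and $V$ the matrix with columns $v_i$. The matrix $\Lambda=\operatorname{diag}(m_i)^{-1}\,{}^tV\Omega$ is integral, and $\det\Lambda\det V=d$.

Now $\operatorname{diag}(m_i)={}^tV\Omega\Lambda^{-1}$. Comparing elementary divisors, the ordered $\ell$-adic valuations of the $m_i$ differ from those of $(1,1,t,t)$ by numbers whose absolute values add up to at most $v_\ell(d)$. This gives (1) and the first claim of (2).

Finally, $g_{ij}^2$ is either zero or the product of two integers with quotient $m_i/m_j$. ∎

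**Lemma 2.3.** *In cases* (A) *and* (B), *let $T_1,\dots,T_4$ be the monodromies of a distinguished system of loops on the line $u=1$. Then $S+{}^tS$ is negative definite on some plane.*

*Proof.* The $\delta_i$ are a basis by Lemma 1.3. As $v\to\infty$ we have $\sigma\sim v^{1/\Delta_2}\sigma_0$ with $\sigma_0$ flat and positive. So $\gamma_\infty$ rotates the real plane belonging to $\sigma_0$, and $\langle w,\gamma_\infty w\rangle$ is definite there. Its sign depends only on the sign of the exponent $1/\Delta_2\in(-\frac12,\frac12)$.

We read off this sign from the family $y^2=x^3-3x+v$. It has two nodal fibres with $g_{12}=\pm1$, so the form in (2.1) is positive definite. The exponent of $dx/y$ is $-\frac16$. For a positive exponent the form is therefore negative definite. ∎

*Proof of Theorem 2.1.*

**Step 1: case (D).** The four transvections are conjugate in $\Gamma_t$, so the $m_i$ are equal. The $\delta_i$ are a basis by Lemma 1.3. Since $\gamma_\infty$ is quasi-unipotent, $d\le16$. Lemma 2.2 gives $t\le4$, a contradiction.

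**Step 2: case (A).** By Lemma 1.2, $\gamma_\infty+\gamma_\infty^{-1}=2-\mu$, where $\mu=2$ if $\Delta_2=4$ and $\mu=1$ if $\Delta_2=6$. Thus $d=\mu^2$. After changing the sign of $\delta_4$ we may assume that the Pfaffian of $(g_{ij})$ is $\mu$. By (2.1),
$$S^{-1}-{}^tS^{-1}=\mu\,(S-{}^tS)^{-1}.$$
The entries $(1,2)$, $(2,3)$ and $(1,3)$ of this identity give
$$g_{12}=g_{34}=:g,\qquad g_{14}=g_{23}=:z,\qquad g_{13}=:x,\qquad g_{24}=gz-x .$$
The Pfaffian becomes
$$x^2+g^2+z^2-xgz=\mu. \tag{2.2}$$

By Lemma 2.2, each prime power dividing $t'$ divides two of the integers $x^2,g^2,z^2$. At most one of $x,g,z$ vanishes, since otherwise $S+{}^tS$ would be positive definite. Both properties are preserved by permutations, by even sign changes and by $x\mapsto gz-x$. We use these moves to minimize $x^2+g^2+z^2$.

If $xgz\le0$, then all three squares are at most $2$ and $t'\le2$, which is impossible. So we may assume $0<g\le z\le x\le gz-x$. Then $g\ge2$, and $g=2$ contradicts (2.2).

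Regard (2.2) as a quadratic equation in $x$. Its discriminant is non-negative, and $z$ does not exceed its smaller root. Hence
$$\max\Bigl(g^2,\frac{4(g^2-\mu)}{g^2-4}\Bigr)\le z^2\le\frac{g^2-\mu}{g-2}.$$
This forces $5\le g^2\le8$ and leaves nine pairs $(g^2,z^2)$. For two of them, $(6,11)$ and $(7,9)$ with $\mu=1$, the number $x^2$ is irrational. The other seven are as follows.

| $\mu$ | $(g^2,z^2,x^2)$ | $t$ divides |
|---|---|---|
| 1 | $(5,16,20)$ | 20 |
| 1 | $(6,10,15)$ | 30 |
| 1 | $(7,8,14)$ | 14 |
| 1 | $(8,8,9)$ | 8 |
| 2 | $(5,12,15)$ | 30 |
| 2 | $(6,8,12)$ | 24 |
| 2 | $(7,7,9)$ | 14 |

This settles case (A). The same triples occur in Takeuchi's list [T] of arithmetic Fuchsian groups of signature $(1;3)$ and $(1;2)$.

**Step 3: the equation in cases (B) and (C).** We use the line $u=1$ in case (B) and the line $v=1$ in case (C). The flow of $\mathcal E$ rotates this line, with order $n=2$ or $n=3$ respectively. It acts on the fibre at the centre by some $\gamma\in\Gamma_t$. By Lemma 1.2 the two eigenvalues of $\gamma$ on $\mathcal F$ are complex conjugate. We have $\gamma+\gamma^{-1}=k$, with $k=0$ in case (B) and $k=\pm1$ in case (C).

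Choose a distinguished system of loops invariant under the rotation, and let $T_1,T_2$ be two consecutive monodromies. Put $M=\gamma T_1T_2$, replacing $\gamma$ by its inverse if necessary. Then $M^n\gamma^{-n}$ is the monodromy at infinity, and $\gamma^n=\pm1$. Set
$$x=\langle\gamma\delta_1,\delta_1\rangle+k,\quad y=\langle\gamma\delta_2,\delta_2\rangle+k,\quad g=\langle\delta_1,\delta_2\rangle,\quad z=\langle\gamma\delta_1,\delta_2\rangle.$$
The numbers $x$, $y$ and $gz$ are integers, as one sees by taking traces.

The matrix $M-\gamma$ has rank at most $2$. Expanding the determinant gives $\det(\lambda-M)=\lambda^2R(\lambda+\lambda^{-1})$, where
$$R(s)=s^2+\tau s+\rho,\qquad x+y=gz-\tau,\qquad xy=g^2+z^2+\rho. \tag{2.3}$$
The vectors $\delta_1,\delta_2,\gamma\delta_1,\gamma\delta_2$ are a basis by Lemma 1.3, and their Pfaffian is $-R(k)$.

Lemma 1.2 gives an eigenvalue of the monodromy at infinity, and this restricts $R$.

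- For dimensions $(8,6)$, $M$ has an eigenvalue of order $8$. So $(\tau,\rho)=(0,-2)$.
- For dimensions $(4,10)$, it has one of order $5$ or $10$. So $(\tau,\rho)=(\pm1,-1)$.
- For dimensions $(4,6)$, it has one of order $3$ or $6$. So $R$ has a root $\pm1$, and its other root is an integer in $[-2,2]$. The form $\langle\gamma w,w\rangle$ is an indefinite hermitian form for the complex structure $\gamma$, with determinant $xy-g^2-z^2=\rho$. Hence $\rho<0$, and $(\tau,\rho)=(0,-1)$ or $(\pm1,-2)$.

Thus $d=R(k)^2$ is $4$ if $(\tau,\rho)=(\pm1,-2)$, and $1$ otherwise. The vectors $\delta_i$ and $\gamma\delta_i$ have the same $m_i$. So Lemma 2.2 shows that $t'$ divides $g^2$ and $z^2$, and hence also $gz$. Note that $t'\ge7$.

In case (B), take the basis $\gamma\delta_1,\gamma\delta_2,\delta_1,\delta_2$. Then $S+{}^tS$ is equivalent to the sum of the two forms
$$B_\pm=\begin{pmatrix}2\pm x&g\pm z\\ g\pm z&2\pm y\end{pmatrix},\qquad\det B_\pm=R(\mp2).$$

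We claim that $(g,z)\ne(0,0)$. Otherwise $x,y$ would be integral roots of $R$. This forces dimensions $(4,6)$ and makes both $B_\pm$ positive semidefinite, contrary to Lemma 2.3.

Replacing $\gamma$ by $-\gamma$ changes the signs of $x,y,z,\tau$. If $d=4$, we use this to arrange $\tau=1$. Then $B_+$ is degenerate and $B_-$ is definite, so Lemma 2.3 gives $x>2$. If $d=1$, we arrange $x\ge0$. In all cases we now have $x\ge0$ and $R(2)>0$.

**Step 4: descent.** Consider all solutions of (2.3) with
$$x\in\mathbb Z_{\ge0},\qquad(g,z)\ne(0,0),\qquad g^2,\ z^2,\ gz\in t'\mathbb Z.$$
For these, $xgz=R(x)+g^2+z^2>0$ and $xy>0$. The set of solutions is stable under $x\leftrightarrow y$ and $g\leftrightarrow z$. It is also stable under $z\mapsto xg-z$, with $y$ adjusted accordingly.

Take a solution with $g^2+z^2$ minimal and $0<g\le z=\kappa g$. Then $x,y\ge2\kappa$. Put
$$h(s)=(s-x)(s-y)=R(s)+g^2+z^2-sgz.$$
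Since $h(2)=R(2)+(z-g)^2>0$, we have $x,y\ge3$.

The inequality $h(2\kappa)\ge0$ gives $7(\kappa^2-1)\le4\kappa^2+2\kappa-1$, so $\kappa<2$. Now $h(3)\ge0$ gives
$$t'\le g^2\le(3\kappa-1-\kappa^2)g^2\le R(3)\le11.$$
This excludes $d=1$.

If $d=4$, then $R(3)=10$, so $t=2t'\in\{14,16,18,20\}$. Suppose that $t'=8$. Then $g^2=8$, and $\kappa=gz/8$ is an integer, hence equal to $1$. We get $x+y=7$ and $xy=14$, which has no real solution. This proves Theorem 2.1. ∎

## § 3. Construction of geometries from hyperbolic cone spheres

In this section we complete the proof of Theorem 0.1.

**Theorem 3.1.** *For every $t$ in* (0.1) *there is a non-isotrivial geometry of type $(1,t)$.*

We reverse the procedure of section 2 and start from a solution of (2.3). We use the following four pairs of angles, for which $\tau=4\cos\varphi\cos\psi$ and $\rho=4(\cos^2\varphi+\cos^2\psi-1)$.

| $(\Delta_1,\Delta_2)$ | $(2,4)$ | $(2,6)$ | $(4,10)$ | $(4,6)$ |
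|---|---|---|---|---|
| $(\varphi,\psi)$ | $(\frac\pi4,\frac\pi2)$ | $(\frac\pi6,\frac\pi2)$ | $(\frac{2\pi}5,\frac\pi5)$ | $(\frac\pi3,\frac\pi3)$ |
| $(\tau,\rho)$ | $(0,-2)$ | $(0,-1)$ | $(1,-1)$ | $(1,-2)$ |

In each column $\epsilon:=1/\Delta_2=(\varphi+\psi)/\pi-\frac12$.

Let $x,y,g,z$ be a positive real solution of (2.3) with $g\le z<xg/2$. Give $\mathbb R^4=\bigoplus\mathbb R\delta_i$ the symplectic form with
$$(g_{12},g_{13},g_{14},g_{23},g_{24},g_{34})=(g,x,z,z,y,g), \tag{3.1}$$
and define the $T_i$ as before. They generate an absolutely irreducible group, since the form is non-degenerate and $g_{ij}\neq0$ for $i\ne j$. Let $J$ be the symplectic map with $J\delta_1=\delta_3$, $J\delta_2=\delta_4$ and $J^2=-1$.

**Proposition 3.2.** *Let $H\subset\mathbb R^4$ be a lattice on which the form is integral. Suppose that $H$ is stable under the $T_i$, and also under $J$ if $\Delta_1=4$. Then $H$ underlies a non-isotrivial geometry with dimensions $(\Delta_1,\Delta_2)$, polarized by $\pm\langle\,,\rangle$.*

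The proof uses the relation between $4\times4$ Stokes matrices and twice punctured tori (see [FW]), and Katz's middle convolution [K].

*Proof.*

**Step 1: a cone sphere.** Let $x=2\cosh l$. Take the hyperbolic quadrilateral with a base of length $l$, right angles at both ends of the base, and remaining angles $\varphi,\psi$. The distance $h$ from the base to the vertex with angle $\varphi$ satisfies
$$\sin\varphi\,\sinh l\,\sinh h=\cos\psi+\cos\varphi\,\cosh l .$$

Double the quadrilateral along its other three sides. This gives a disc with geodesic boundary of length $2l$ and with cone points $p_+,p_-$ of angles $2\varphi,2\psi$. Fold the boundary onto a segment $c_1$ of length $l$ with ends $o,o'$. We do this so that the foot of the perpendicular from $p_+$ has distance $w\in(0,l)$ from $o$. The result is a sphere $\Sigma$ with cone angles $\pi,\pi,2\varphi,2\psi$. Let $c_2$ be the arc from $o$ to $o'$ obtained by pushing $c_1$ along this perpendicular across $p_+$.

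Let $Y\to\Sigma$ be the double cover branched at the four cone points. The arcs $c_1,c_2$ lift to four arcs from $o$ to $o'$. In cyclic order, their holonomies relative to the first are
$$q_1=1,\qquad q_2=PA',\qquad q_3=AA'^{-1},\qquad q_4=AP .$$
Here $A,A'\in SL_2(\mathbb R)$ are conjugate lifts of the half-turns at $o,o'$, and $P$ lifts the holonomy around $p_+$. The element $Q=APA'$ lifts the holonomy around $p_-$.

Put $(q_i,q_j)=\operatorname{tr}(q_i^{-1}q_j)$ and $K=2\sin\varphi\cosh h$. For a suitable sign of $P$ we have
$$(q_1,q_3)=x,\qquad(q_1,q_4)=(q_2,q_3)=K\cosh w,\qquad(q_1,q_2)=(q_3,q_4)=K\cosh(l-w).$$
Call the last two numbers $z_0$ and $g_0$. The formula for $h$ gives
$$xg_0z_0-g_0^2-z_0^2=K^2\sinh^2l=R(x).$$
Since $1\le z/g<\cosh l$, we can choose $w$ with $z_0/g_0=z/g$. Then (2.3) gives $(g_0,z_0)=(g,z)$.

For any four elements of $SL_2$, the Pfaffian of the numbers $(q_i,q_j)$, $i<j$, equals
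$$\operatorname{tr}(q_1^{-1}q_2q_3^{-1}q_4)+\operatorname{tr}(q_1q_2^{-1}q_3q_4^{-1}).$$
In our case the two words are $-P^2$ and $-Q^{-2}$. So the Pfaffian is $-\rho$, and hence $(q_2,q_4)=y$. Thus the $(q_i,q_j)$ are the numbers (3.1).

**Step 2: a variation of weight two.** Write $Y=\mathbb C/\Lambda$ with coordinate $\zeta$ and $o=0$, so that $\Sigma=Y/{\pm1}$. The disjoint arcs $c_1,c_2$ are isotopic to disjoint straight segments. The involution $\iota(\zeta)=o'-\zeta$ reverses each of the four lifted segments and interchanges $p_+$ and $p_-$.

Choose a coordinate $b$ on $Y/\iota=\mathbb P^1$ with $b(o)=0$ and $b(p_\pm)=\infty$. The segments become disjoint paths from $0$ to the branch points $b_1,\dots,b_4$, and $b\mapsto-b$ carries the $i$-th path to the $(i+2)$-th. Passing to the mirror image of $\Sigma$ if necessary, these paths form a distinguished system.

The developing map defines a real variation $\mathcal U$ of weight one on $Y\setminus\{p_\pm\}$. The square of its Hodge line is the cotangent bundle with the hyperbolic metric. The product $\mathcal U\otimes\iota^*\mathcal U$ descends to a variation $\mathcal W$ on $\mathbb C\setminus\{b_i\}$ with Hodge numbers $(1,2,1)$. Its fibre at $0$ is $M_2(\mathbb R)$, and its monodromy around $b_i$ is the reflection $A_i$ in $q_i$. The eigenvalues at infinity are $e^{\pm2i\varphi\pm2i\psi}$, and none of them is $-1$.

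The bundle $F^2\mathcal W$ has a nowhere vanishing section $\Omega$ over $\mathbb C$ with $\Omega^2=d\zeta\otimes\iota^*d\zeta$. The cone angles on $Y$ are $4\varphi$ and $4\psi$, so
$$\|\Omega\|\asymp|b|^{\epsilon-1/2}\qquad(b\to\infty). \tag{3.2}$$
Since the developing map is an immersion, the period $(\Omega,q_i)$ is a unit times $\sqrt{b-b_i}$ near $b_i$.

**Step 3: middle convolution.** Let $\chi_b$ be the local system of $\sqrt{b-\xi}$ on the $\xi$-line, and put
$$V_b=H^1(\mathbb P^1,j_*(\mathcal W\otimes\chi_b)).$$
These spaces form a polarized real variation of weight three (see [Z], [Sa], [DS]). By [Z], a square integrable holomorphic $1$-form with values in $F^{p-1}$ defines a class in $F^pV_b$, and all of $F^3V_b$ arises in this way.

The monodromy is given by the formula of [DR]. Since $-A_1A_2A_3A_4$ has no eigenvalue $1$, we have $V=\bigoplus M_2(\mathbb R)/\ker(A_i-1)$. The $k$-th loop changes only the $k$-th component, which becomes
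$$-A_kw_k-\sum_{j<k}(A_j-1)w_j+\sum_{j>k}(A_j-1)w_j .$$
In the coordinates $(w_j,q_j)$ this map is $T_k$.

By (2.3), the monodromy at infinity has the eigenvalues $-e^{\pm2i\varphi\pm2i\psi}$. It is semisimple, except possibly for the eigenvalue $-1$ in the case $(4,6)$.

By (3.2), no non-zero polynomial multiple of $\Omega\,d\xi/\sqrt{b-\xi}$ is square integrable at infinity. Hence $F^3V=0$. After a Tate twist, $V$ has weight one with Hodge bundle $\mathcal F=F^2V$.

The form $\nabla\Omega/\sqrt{b-\xi}$ is square integrable, so it defines a section $\omega$ of $\mathcal F$. Its periods are
$$\frac{d}{db}\int_{b_i}^b\frac{(\Omega,q_i)\,d\xi}{\sqrt{b-\xi}} .$$
The $i$-th period has a non-zero limit at $b_i$, and all periods grow at most logarithmically at the $b_j$. By (3.2) they are $O(|b|^{\epsilon-1})$ at infinity. So $\omega$ is a non-zero section of $\overline{\mathcal F}$ over $\mathbb C$ with this growth.

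**Step 4: the kernel of the Higgs field.** Choose a frame $\omega_1,\omega_2$ of $\overline{\mathcal F}$ over $\mathbb C$ which is adapted to (1.1) at infinity. Thus $\|\omega_j\|\asymp|b|^{\kappa_j}$ with $\kappa_1\le\kappa_2$. A logarithmic factor can occur only when $e(\kappa_j)=-1$.

The monodromy at infinity has no fixed vector, so $\dim H^1(\mathbb P^1,j_*V)=4+4-8=0$. Hence $\omega_1db$ is not square integrable, and $\kappa_1>-1$. Quotients of $\mathcal F$ have semipositive curvature, so $\kappa_2<0$. The list of eigenvalues and the growth of $\omega$ now give
$$\kappa_1=\epsilon-1,\qquad\kappa_2\le-\epsilon .$$

The symmetric matrix $\theta_{jk}=\langle\nabla_b\omega_j,\omega_k\rangle$ is rational. It has simple poles at the $b_i$, with residues of rank one. By (1.2),
$$\theta_{11},\ \theta_{12}=O(b^{-3}),\qquad\theta_{22}=O(b^{-2}).$$
So $\det\theta$ has at most four simple poles and is $O(b^{-5})$. Therefore it vanishes.

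Let $\sigma=P_1\omega_1+P_2\omega_2$ generate the kernel of $\theta$, with $P_1,P_2$ coprime polynomials. For some polynomial $r\ne0$ we have
$$(\theta_{11},\theta_{12},\theta_{22})=\frac{r\cdot(P_2^2,\,-P_1P_2,\,P_1^2)}{\prod(b-b_i)}.$$
Thus $P_2$ is constant and $\deg P_1\le1$.

The kernel of the Higgs field has seminegative curvature. So $\log\|\sigma\|$ is subharmonic on $\mathbb C$, and $\|\sigma\|$ cannot tend to $0$ at infinity. Hence $\deg P_1=1$, $P_2\ne0$ and $\|\sigma\|\asymp|b|^\epsilon$. Now $\theta_{22}\asymp b^{-2}$, and (1.2) gives $\kappa_2\ge-\frac12$. In each of the four cases the eigenvalues then force
$$\kappa_2=(1-\Delta_1)/\Delta_2 .$$

The derivative $\nabla_b\sigma$ lies in $\mathcal F$. It has no pole at $b_i$, since $\overline{\mathcal F}$ meets $\operatorname{im}(T_i-1)$ trivially. By its growth it is a constant multiple of $\omega_1$, and it is non-zero by irreducibility. So $\sigma,\nabla_b\sigma$ is a frame of $\overline{\mathcal F}$ over $\mathbb C$.

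**Step 5: the geometry.** Put $u=a^{\Delta_1}$ and $b=v/a^{\Delta_2}$, and let $s=a\,\sigma(b)$.

If $\Delta_1=2$, let $a\mapsto-a$ act on $H$ by $-1$.

If $\Delta_1=4$, then $a\mapsto ia$ sends $b$ to $-b$. The map $J$ lifts this symmetry to the local system. It preserves $\mathcal F$, because an irreducible local system carries only one polarized variation up to a shift. So it multiplies $\sigma$ by $\pm i$, and we let $a\mapsto ia$ act by the one of $\pm J$ which fixes $s$.

In both cases $H$, $\mathcal F$ and $s$ descend to the $(u,v)$-plane. Condition (b) is clear, and Step 4 gives (a) and (c) where $u\ne0$.

Along $u=0$ we have $\|s\|\asymp1$. So $s$ lies in $\overline{\mathcal F}$ and is killed by the residue, and one exponent in (1.1) is $0$. Hence $\nabla_us$ also lies in $\overline{\mathcal F}$. Since $\kappa_1+\kappa_2=(2-\Delta_1-\Delta_2)/\Delta_2$, the norm of $s\wedge\nabla_us$ is $\asymp1$ up to a logarithm. Its order of vanishing therefore equals the other exponent, which lies in $[0,1)$. So this order is $0$, which proves (c). The geometry is non-isotrivial because $\theta\ne0$. ∎

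*Proof of Theorem 3.1.* Put $v_i=\sqrt{m_i}\,\delta_i$ and $H_0=\bigoplus\mathbb Zv_i$, with the data in the table below. The fourth column lists the $\langle v_i,v_j\rangle$ in the order (3.1).

A lattice $H\supset H_0$ is stable under the $T_i$ as soon as $\langle H,v_i\rangle\subset m_i\mathbb Z$ for all $i$. This holds for $H_0$, and for $H_1=H_0+\mathbb Zw$ when a vector $w$ is listed. In the last three rows both lattices are also stable under $J$. The type is the Pfaffian divided by the square of the greatest common divisor of the values of the form.

| $(\Delta_1,\Delta_2)$ | $(g^2,z^2,x^2,y^2)$ | $(m_i)$ | $\langle v_i,v_j\rangle$ | $t(H_0)$ | $2w$ | $t(H_1)$ |
|---|---|---|---|---|---|---|
| $(2,6)$ | $6,10,15,15$ | $1,6,15,10$ | $6,15,10,30,30,30$ | 30 | | |
| $(2,6)$ | $5,16,20,20$ | $1,5,20,4$ | $5,20,8,40,20,20$ | 20 | | |
| $(2,6)$ | $8,8,9,25$ | $1,8,1,8$ | $8,3,8,8,40,8$ | 8 | | |
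| $(2,4)$ | $5,12,15,15$ | $1,5,15,3$ | $5,15,6,30,15,15$ | 30 | $v_2+v_3$ | 15 |
| $(2,4)$ | $6,8,12,12$ | $1,6,12,8$ | $6,12,8,24,24,24$ | 12 | $v_2+v_3$ | 24 |
| $(2,4)$ | $7,7,9,16$ | $1,7,1,7$ | $7,3,7,7,28,7$ | 14 | $v_2+v_4$ | 7 |
| $(4,10)$ | $11,11,9,49$ | $1,11,1,11$ | $11,3,11,11,77,11$ | 11 | | |
| $(4,6)$ | $9,9,16,16$ | $1,9,1,9$ | $9,4,9,9,36,9$ | 18 | $v_2+v_4$ | 9 |
| $(4,6)$ | $10,10,9,36$ | $1,10,1,10$ | $10,3,10,10,60,10$ | 20 | $v_2+v_4$ | 10 |

If $H$ has type $(1,t)$ and $\ell^2\mid t$, then the invariant lattice $H+(t/\ell)H^\vee$ has type $(1,t/\ell^2)$. This adds $t=1,2,3,5,6$.

For $t=4$ we use the curves
$$\eta^2=(u\xi+v+\xi^3)(u\xi+v-\xi^3),$$
with $(\Delta_1,\Delta_2)=(2,3)$. They belong to the known family for $SU(3)$ with six flavours (see [ACSW]). The forms $\omega_u=\xi\,d\xi/\eta$ and $\omega_v=d\xi/\eta$ have weights $-1$ and $-2$, and $\nabla_v\omega_u=\nabla_u\omega_v$. Hence $\sigma=2u\,\omega_u+3v\,\omega_v$ satisfies $\nabla\sigma=\omega_u\,du+\omega_v\,dv$.

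Over a general point of each component of the discriminant the curve is irreducible with one node. So (c) holds, and the family is not isotrivial. The differences of the roots of one cubic factor span a non-degenerate invariant plane in $H/2H$. Its preimage in $H$ has type $(1,4)$. ∎

**Corollary 3.3.** *The geometries in the first and seventh rows of the table are not isogenous to principally polarized ones.*

*Proof.* In these rows $d=1$. Take any invariant lattice in $H_{\mathbb Q}$, of type $(1,t)$. By the proof of Lemma 2.2, its $m_i$ have the same valuations as $1,1,t,t$ at every prime. The classes of the $m_i/m_j$ modulo squares do not depend on the lattice. Hence $30\mid t$ in the first row and $11\mid t$ in the seventh. ∎

*Remark 3.4.* Corollary 3.3 shows that a search among families of curves of genus two cannot find all geometries, even up to isogeny. We do not claim that the new examples come from quantum field theories. A field theory imposes further conditions, such as Dirac quantization of the massless charges. The upper bound applies to every theory whose Coulomb branch is a non-isotrivial geometry in the sense of Definition 1.1.
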